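\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mc}{\mathrm{Mc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}

\title{Distortion of McCool groups and of mapping class groups in $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\geq 3$. A McCool group is the subgroup of $\Out(F_N)$ which fixes each of finitely many prescribed nontrivial conjugacy classes of the free group $F_N$. We compute the distortion of every McCool group. It is linear if $F_N$ is one-ended relative to the given classes. Otherwise it is exactly exponential, apart from three explicit configurations in ranks $3$ and $4$. Along the way we show that the mapping class group of any compact surface with nonempty boundary and negative Euler characteristic is a Lipschitz retract of the outer automorphism group of its fundamental group, and that the arc graph embeds isometrically in the free splitting graph. This extends results of Handel and Mosher, of Hamenst\"adt and Hensel, and of Bowditch and Iezzi.
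\end{abstract}

\section{Introduction}

Let $F_N$ be a free group of rank $N\geq 2$ and let $\HH$ be a nonempty finite family of nontrivial finitely generated subgroups of $F_N$. The \emph{McCool group} $\Mc(\HH)$ consists of the elements of $\Out(F_N)$ which have, for each $H\in\HH$, a representative equal to the identity on $H$. When the members of $\HH$ are cyclic, this is the stabilizer of a tuple of conjugacy classes. McCool~\cite{McCool} proved that such stabilizers are finitely presented. Guirardel and Levitt~\cite{GLMcCool} proved that every McCool group is of this form and is of type VF. Examples include, up to finite index, the mapping class groups of compact surfaces with boundary and the group of symmetric outer automorphisms.

In a mapping class group, stabilizers of curves are undistorted, by the distance formula of Masur and Minsky~\cite{MM}. The corresponding problem in $\Out(F_N)$ has been studied for two kinds of subgroups, with opposite outcomes. Handel and Mosher~\cite{HM} proved that stabilizers of free splittings are undistorted, whereas the stabilizer of a nontrivial free factor of corank at least $2$ is at least exponentially distorted. This covers the stabilizer of a primitive conjugacy class. Hamenst\"adt and Hensel~\cite{HH} proved that the mapping class group of an orientable surface of genus $g$ with one puncture is undistorted in $\Out(F_{2g})$. This covers the stabilizer of the class of $[a_1,b_1]\cdots[a_g,b_g]$. These results leave open the distortion of the stabilizer of a general conjugacy class.

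We solve this problem for all McCool groups. As $\Out(F_2)$ is virtually free, its finitely generated subgroups are undistorted, so we assume that $N\geq 3$. The group $F_N$ is \emph{one-ended relative to $\HH$} if there is no decomposition $F_N=A\ast B$, with $A$ and $B$ nontrivial, such that each member of $\HH$ is conjugate into $A$ or into $B$. We call $\HH$ \emph{exceptional} if its members are cyclic and if, in a suitable basis and up to conjugacy, the list of maximal cyclic subgroups which contain them is one of the following:
\begin{itemize}
\item $\langle[a,b]\rangle$ in $F_3=\langle a,b,c\rangle$;
\item $\langle[a,b]\rangle$ and $\langle c\rangle$ in $F_3=\langle a,b,c\rangle$;
\item $\langle[a,b]\rangle$ and $\langle[c,d]\rangle$ in $F_4=\langle a,b,c,d\rangle$.
\end{itemize}

\begin{theo}\label{Theo main}
Let $N\geq 3$ and let $\HH$ be a nonempty finite family of nontrivial finitely generated subgroups of $F_N$.

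\smallskip
\noindent $(1)$ If $F_N$ is one-ended relative to $\HH$, or if $\HH$ is exceptional, then $\Mc(\HH)$ is undistorted in $\Out(F_N)$.

\smallskip
\noindent $(2)$ In all other cases, the distortion of $\Mc(\HH)$ in $\Out(F_N)$ is exactly exponential.
\end{theo}

For a single conjugacy class, the statement reads as follows.

\begin{coro}\label{Coro word}
Let $N\geq 3$ and let $g\in F_N$ be nontrivial. The stabilizer in $\Out(F_N)$ of the conjugacy class of $g$ is undistorted if $g$ lies in no proper free factor, or if $N=3$ and $g$ is a power of the commutator of two elements of a basis. Otherwise its distortion is exactly exponential.
\end{coro}

The same answer holds for pointwise stabilizers of subgroups in $\Aut(F_N)$ (see Corollary~\ref{Coro Aut}).

The main step towards Theorem~\ref{Theo main}~$(1)$ concerns surfaces. Throughout the article, a \emph{surface} is compact and connected, with nonempty boundary and negative Euler characteristic. It need not be orientable. We write $\Mod(\Sigma)$ for the subgroup of $\Out(\pi_1\Sigma)$ induced by the homeomorphisms of a surface $\Sigma$.

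\begin{theo}\label{Theo surface}
Let $\Sigma$ be a surface.

\smallskip
\noindent $(1)$ The group $\Mod(\Sigma)$ is a Lipschitz retract of $\Out(\pi_1\Sigma)$. In particular, it is undistorted.

\smallskip
\noindent $(2)$ The arc graph of $\Sigma$ is a $1$-Lipschitz retract of the free splitting graph of $\pi_1\Sigma$. In particular, it is isometrically embedded.
\end{theo}

For orientable surfaces with one boundary component, Assertion~$(1)$ is the theorem of Hamenst\"adt and Hensel. Coarse versions of Assertion~$(2)$, which give quasi-isometric embeddings, appear in their work, in that of Forlini~\cite{Forlini}, and in that of Bowditch and Iezzi~\cite{BI}. Our retraction depends on an auxiliary hyperbolic metric and is not required to be $\Mod(\Sigma)$-equivariant. This is what allows it to be simplicial, whatever the topology of $\Sigma$.

As an illustration, let $(a_1,\ldots,a_N)$ be a basis of $F_N$ with $N\geq3$. The group fixing the conjugacy class of each $a_i$ is exponentially distorted. Its subgroup which also fixes the class of $a_1\cdots a_N$, namely the pure braid group modulo its center, is undistorted. We do not treat stabilizers which preserve a nonabelian subgroup only setwise.

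Here is an outline of the proofs. An edge of a free splitting of $\pi_1\Sigma$ separates the two ends of finitely many boundary lines of the universal cover of $\Sigma$. We join these lines in pairs by arcs of least total length. An exchange argument shows that arcs coming from compatible splittings never cross, which gives Theorem~\ref{Theo surface}. The one-ended case of Theorem~\ref{Theo main} then follows from the JSJ decomposition and from the fact that abelian subgroups of $\Out(F_N)$ are undistorted.

If $F_N$ is not one-ended relative to $\HH$, then $\Mc(\HH)$ contains partial conjugations by exponentially long words whose length in $\Out(F_N)$ is linear. We have to show that they are long in $\Mc(\HH)$. If the relative Grushko decomposition is \emph{nonsporadic}, we adapt the argument of Handel and Mosher. If it is \emph{sporadic}, its full stabilizer is undistorted, so that the lower bound has to come from the action on the factors. We obtain it from a JSJ tree or, when the factor is a surface group, from a quasimorphism vanishing on simple curves. This works for every nonabelian factor except the one-holed torus, which accounts for the exceptional families.

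Section~\ref{Section preliminaries} collects the background. Theorem~\ref{Theo surface} is proved in Section~\ref{Section surface}. Sections~\ref{Section sporadic} and~\ref{Section nonsporadic} contain the lower bounds. In Section~\ref{Section proof}, we prove the upper bound and deduce Theorem~\ref{Theo main}.

\section{Preliminaries}\label{Section preliminaries}

\subsection{Distortion}

We write $|g|_G$ for the word length in a finitely generated group $G$. The notation $u\lesssim v$ means that $u\leq Cv+C$ for a constant $C$ independent of the variable under consideration. The \emph{distortion} of a finitely generated subgroup $H$ of $G$ is the function
$$\delta(n)=\max\{|h|_H : h\in H,\ |h|_G\leq n\}.$$
The subgroup is \emph{undistorted} if $\delta(n)\lesssim n$. The distortion is \emph{at least} (resp.\ \emph{at most}) \emph{exponential} if there is $\lambda>1$ with $\delta(n)\geq\lambda^n$ (resp.\ $\delta(n)\leq\lambda^n$) for all large $n$. It is \emph{exactly exponential} if both hold. These properties do not change when $H$ is replaced by a finite index subgroup.

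\begin{lem}\label{Lem extension}
Let $H\subseteq G$ be finitely generated groups. Let $p\colon H\to Q$ be a surjective homomorphism whose kernel is finitely generated and undistorted in $G$. Then $|h|_H\lesssim |p(h)|_Q+|h|_G$ for $h\in H$.
\end{lem}

\begin{proof}
Lift a shortest word for $p(h)$ to an element $h'\in H$ with $|h'|_H\lesssim|p(h)|_Q$. The element $h'^{-1}h$ lies in the kernel, so that $|h'^{-1}h|_H\lesssim|h'^{-1}h|_G\lesssim|p(h)|_Q+|h|_G$.
\end{proof}

The cyclic case of the next theorem is due to Alibegovi\'c~\cite{Alibegovic}.

\begin{theo}[\cite{Wigglesworth}]\label{Theo abelian}
Abelian subgroups of $\Out(F_N)$ are undistorted.
\end{theo}

\subsection{Free splittings}\label{Section splittings}

Let $F$ be a nonabelian free group of finite rank. A \emph{free splitting} of $F$ is a minimal simplicial $F$-tree, not reduced to a point, with trivial edge stabilizers. We consider free splittings up to equivariant homeomorphism and erase vertices of valence $2$. The vertices of the \emph{free splitting graph} are the free splittings with one orbit of edges. Two of them are adjacent if they are collapses of a common free splitting.

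\begin{theo}[\cite{HM}]\label{Theo HM}
The stabilizer of a free splitting of $F$ is undistorted in $\Out(F)$.
\end{theo}

\begin{lem}\label{Lem unique}
A free splitting of $F$ with one orbit of edges is determined by its set of vertex stabilizers.
\end{lem}

\begin{proof}
This standard fact amounts to two statements. If $F=A\ast\langle t\rangle=A\ast\langle t'\rangle$, then $t'\in At^{\pm1}A$. If $F=A\ast B=A\ast gBg^{-1}$, then $g\in AB$. Take a basis adapted to the first decomposition, and choose $t'$ (resp.\ $g$) shortest in its double coset. If $t'\neq t^{\pm1}$ (resp.\ $g\neq1$), the Stallings graph of $\langle A,t'\rangle$ (resp.\ $\langle A,gBg^{-1}\rangle$) has more than one vertex, so this subgroup is not $F$.
\end{proof}

Let $K(F)$ be the graph whose vertices are the free splittings on which $F$ acts freely, two of them being adjacent if one collapses onto the other. This is the $1$-skeleton of the spine of Outer space. It is connected, and $\Out(F)$ acts on it properly and cocompactly~\cite{CV}. Restriction maps like the one in the next proof are used in~\cite{BV,HM}.

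\begin{lem}\label{Lem restriction}
Let $P\subseteq F$ be a finitely generated nonabelian subgroup equal to its normalizer. For $\phi\in\Out(F)$ preserving the conjugacy class of $P$, let $\phi_P\in\Out(P)$ be its restriction. Then $|\phi_P|_{\Out(P)}\lesssim|\phi|_{\Out(F)}$.
\end{lem}

\begin{proof}
Send $T\in K(F)$ to the minimal $P$-invariant subtree of $T$. A collapse map restricts to a collapse map between minimal subtrees. We thus obtain a $1$-Lipschitz map $K(F)\to K(P)$, and it intertwines the actions of $\phi$ and $\phi_P$. The \v{S}varc--Milnor lemma gives the inequality.
\end{proof}

\subsection{The structure of McCool groups}\label{Section structure}

From now on, a \emph{family} is a nonempty finite family of nontrivial finitely generated subgroups.

\begin{theo}[{\cite[Corollary~1.6]{GLMcCool}, \cite{McCool}}]\label{Theo finite}
For every family $\HH$, the group $\Mc(\HH)$ is the stabilizer of a finite tuple of conjugacy classes. It is finitely generated.
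\end{theo}

The following statement is the case of a free group in the description, by Guirardel and Levitt, of the automorphisms of a relatively one-ended relatively hyperbolic group. The tree $J$ is the canonical relative JSJ tree, and the kernel in Assertion~$(2)$ is its group of twists.

\begin{theo}[{\cite[Section~4]{GLSplit}}]\label{Theo JSJ}
Let $A$ be a nonabelian free group of finite rank which is one-ended relative to a family $\HH$. There exist a minimal simplicial $A$-tree $J$ with cyclic edge stabilizers, possibly reduced to a point, and a finite index subgroup $M$ of $\Mc(\HH)\subseteq\Out(A)$ with the following properties.

\smallskip
\noindent $(1)$ The action of $A\cong\Inn(A)$ on $J$ extends to the preimage of $M$ in $\Aut(A)$.

\smallskip
\noindent $(2)$ There are surfaces $\Sigma_1,\ldots,\Sigma_p$, with $p\geq0$, whose fundamental groups are vertex stabilizers of $J$ with $M$-invariant conjugacy classes. The restriction homomorphism $M\to\prod_i\Out(\pi_1\Sigma_i)$ has finitely generated abelian kernel, and its image is a finite index subgroup of $\prod_i\Mod(\Sigma_i)$.

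\smallskip
\noindent $(3)$ If $J$ is a point, then either $\Mc(\HH)$ is finite, or $p=1$, $A=\pi_1\Sigma_1$ and each member of $\HH$ is conjugate into a boundary subgroup.
\end{theo}

Each group $\pi_1\Sigma_i$ is noncyclic, so it fixes only one vertex of $J$ and is equal to its normalizer.

For an arbitrary family $\HH$ in $F_N$, there is a \emph{relative Grushko decomposition}
\begin{equation}\label{Eq Grushko}
F_N=A_1\ast\cdots\ast A_k\ast F_r,\qquad k\geq1,\quad r\geq0
\end{equation}
(see~\cite{GLJSJ}). After conjugating the members of $\HH$, which does not change $\Mc(\HH)$, each of them lies in some $A_i$. The family $\HH_i$ of those which lie in $A_i$ is nonempty, and $A_i$ is one-ended relative to $\HH_i$. The conjugacy classes of the groups $A_i$ are determined by $\HH$. Each of them is therefore fixed by $\Mc(\HH)$.

The group $F_N$ is one-ended relative to $\HH$ exactly when $(k,r)=(1,0)$. We say that $\HH$ is \emph{sporadic} if $(k,r)$ is $(1,1)$ or $(2,0)$, and \emph{nonsporadic} if $k+r\geq3$. A factor $A_i$ is of \emph{commutator type} if it has a basis $(a,b)$ such that every member of $\HH_i$ is conjugate into $\langle[a,b]\rangle$. For $N\geq3$, a family is exceptional if and only if it is sporadic and each $A_i$ is cyclic or of commutator type.

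\subsection{Short partial conjugations}\label{Section short}

All our lower bounds use the same elements, a variant of those in~\cite{HM}. Let $F_N=B\ast C$, with $B$ nonabelian and $C$ nontrivial. For $w\in B$, let $\tau_w$ be the automorphism which is the identity on $B$ and sends $c\in C$ to $wcw^{-1}$. We also write $\tau_w$ for its outer class. If each member of $\HH$ lies in $B$ or in $C$, then $\tau_w\in\Mc(\HH)$.

Fix two elements $a,b$ of a basis of $B$ and an integer $m\geq1$. Let $\theta\in\Aut(F_N)$ be given by
$$\theta(a)=a^mba,\qquad\theta(b)=a^mb,$$
and by the identity on $C$ and on the other elements of the basis of $B$. Let $w_n=\theta^n(a)$.

\begin{lem}\label{Lem short}
For $n\geq1$, the positive word $w_n$ is a concatenation of $K_n\geq2^{n-1}$ words, each equal to $a^mba$ or to $a^mb$. Moreover, $|\tau_{w_n}|_{\Aut(F_N)}\lesssim n$.
\end{lem}

\begin{proof}
Take for $K_n$ the length of $w_{n-1}$, which at least doubles at each step. The second assertion follows from the equality $\tau_{w_n}=\theta^n\tau_a\theta^{-n}$.
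\end{proof}

Thus $\Mc(\HH)$ is at least exponentially distorted as soon as one can choose $B$, $C$, $a$, $b$ and $m$ so that
\begin{equation}\label{Eq goal}
\tau_{w_n}\in\Mc(\HH)\qquad\text{and}\qquad K_n\lesssim|\tau_{w_n}|_{\Mc(\HH)}.
\end{equation}

\section{The surface case}\label{Section surface}

This section contains the proof of Theorem~\ref{Theo surface}. Let $\Sigma$ be a surface and let $F=\pi_1\Sigma$. Fix a hyperbolic metric on $\Sigma$ with geodesic boundary. The universal cover $\widetilde\Sigma$ is a convex subset of the hyperbolic plane, and we identify its limit set with $\partial F$. The union $\widetilde\Sigma\cup\partial F$ is a closed disc. The components of $\partial\widetilde\Sigma$ are called \emph{boundary lines}. They correspond to the components of the complement of $\partial F$ in the circle at infinity.

Two distinct boundary lines are joined by a unique shortest path, which is a geodesic segment orthogonal to both. We call it an \emph{orthogeodesic}. Two distinct orthogeodesics either are disjoint or \emph{cross}, that is, meet transversally at one interior point.

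An \emph{arc system} is a nonempty finite set of pairwise disjoint embedded arcs in $\Sigma$ which lift to orthogeodesics. Arc systems represent the isotopy classes of systems of disjoint, essential, pairwise nonparallel arcs. An arc system \emph{fills} if it cuts $\Sigma$ into discs. The tree dual to the lifts of an arc system is a free splitting of $F$, and it lies in $K(F)$ if and only if the system fills. The \emph{arc graph} has the systems with one arc as vertices, and its edges join disjoint arcs.

Let $U\subseteq\partial F$ be open, closed, nonempty and proper. A boundary line is \emph{split by $U$} if exactly one of its ends lies in $U$. The set $U$ and its complement in $\partial F$ are at positive distance in the circle at infinity, so only finitely many lines are split. These lines cut $\partial F$ into intervals which lie alternately in $U$ and in its complement. Their number is therefore even and positive.

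A \emph{pairing for $U$} is a set of orthogeodesics which has exactly one endpoint on each line split by $U$, and no other endpoint. Its \emph{length} is the sum of the lengths of its elements. There are finitely many pairings for $U$. Let $\ell(U)$ be the least of their lengths, and call a pairing \emph{minimal} if its length is $\ell(U)$. These notions are unchanged when $U$ is replaced by its complement.

The elements of a minimal pairing are disjoint. Indeed, if two of them crossed, we could exchange their halves at the crossing point. This gives two paths with corners, and the orthogeodesics joining the same pairs of lines are strictly shorter.

The next lemma is an exchange argument of the kind used for shortest curves by Freedman, Hass and Scott~\cite{FHS} and for minimal tracks by Dunwoody~\cite{Dunwoody}. The point to check is that the exchange creates no additional endpoint on the boundary.

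\begin{lem}\label{Lem exchange}
Let $U\subseteq U'$ be open, closed, nonempty and proper subsets of $\partial F$, possibly equal. Let $\mu$ and $\mu'$ be minimal pairings for $U$ and $U'$. No element of $\mu$ crosses an element of $\mu'$.
\end{lem}

\begin{proof}
The elements of $\mu$ are disjoint chords of the disc $\widetilde\Sigma\cup\partial F$. Hence there is a locally constant function $\chi$ on their complement, with values in $\{0,1\}$, which changes value across each chord and restricts on $\partial F$ to the indicator function of $U$. Define $\chi'$ in the same way from $\mu'$ and $U'$. Let $G$ be the union of the elements of $\mu$ and $\mu'$. It is a finite graph, whose vertices are the endpoints and the crossing points. On the complement of $G$, let
$$\chi_-=\min(\chi,\chi'),\qquad\chi_+=\max(\chi,\chi').$$
On $\partial F$, these are the indicator functions of $U$ and of $U'$. Let $G_\pm$ be the union of the edges of $G$ across which $\chi_\pm$ changes value. An edge contained in only one of the two pairings lies in exactly one of $G_-$ and $G_+$. An edge contained in both pairings lies in at most two of them. Hence
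\begin{equation}\label{Eq exchange}
\mathrm{length}(G_-)+\mathrm{length}(G_+)\leq\ell(U)+\ell(U').
\end{equation}

Let $L$ be a boundary line. Each of $\chi$ and $\chi'$ changes value at most once along $L$. If both change, they do so in the same direction, because $U\subseteq U'$. Thus $\chi_-$ and $\chi_+$ are monotone along $L$. It follows that $G_-$ has exactly one vertex on each line split by $U$, and none on the other boundary lines. These vertices have valence $1$, and all the other vertices of $G_-$ have valence $2$. So $G_-$ is a disjoint union of circles and of paths joining in pairs the lines split by $U$. Therefore $\mathrm{length}(G_-)\geq\ell(U)$, with equality only if each component of $G_-$ is an orthogeodesic. In the same way, $\mathrm{length}(G_+)\geq\ell(U')$.

By~\eqref{Eq exchange}, both inequalities are equalities. Suppose that an element of $\mu$ crosses an element of $\mu'$. Near the crossing point, $\chi_-$ is equal to $1$ on exactly one of the four sectors. Hence $G_-$ has a corner there, which is a contradiction.
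\end{proof}

\begin{prop}\label{Prop retraction}
There is a map $\alpha$ from the set of free splittings of $F$ to the set of arc systems of $\Sigma$ with the following properties.

\smallskip
\noindent $(1)$ If $S$ collapses onto $S'$, then $\alpha(S')\subseteq\alpha(S)$.

\smallskip
\noindent $(2)$ If $S$ is dual to an arc system, then $\alpha(S)$ is that system.

\smallskip
\noindent $(3)$ If $F$ acts freely on $S$, then $\alpha(S)$ fills.
\end{prop}

\begin{proof}
Let $S$ be a free splitting, let $x$ be a vertex and let $e$ be an oriented edge of $S$. Consider the set of $g\in F$ such that $e$ points towards $gx$. Since $e$ has trivial stabilizer, only finitely many edges of a Cayley tree of $F$ leave this set, and a change of $x$ modifies it by finitely many elements. Its limit set $U_e\subseteq\partial F$ is therefore open, closed and independent of $x$. If $e$ lies on the axis of an element $g$, then $U_e$ contains exactly one of the fixed points $g^{\pm\infty}$. By minimality every edge lies on an axis, so $U_e$ is nonempty and proper. Reversing $e$ replaces $U_e$ by its complement, and $U_{ge}=gU_e$ for $g\in F$. Any two edges $e,e'$ can be oriented so that $U_e\subseteq U_{e'}$.

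Let $\widetilde\alpha(S)$ be the union, over all edges $e$ of $S$, of all the minimal pairings for $U_e$. This is a nonempty $F$-invariant set of orthogeodesics with finitely many orbits. By Lemma~\ref{Lem exchange}, its elements are pairwise disjoint. It thus projects to an arc system $\alpha(S)$.

A collapse map does not change the set $U_e$ of an edge which survives. This proves~$(1)$. If $e$ is dual to an orthogeodesic, then $U_e$ splits only the two lines which this orthogeodesic joins. There is then only one pairing, which proves~$(2)$.

Suppose that $\alpha(S)$ does not fill. Some component $Z$ of the complement of $\widetilde\alpha(S)$ in $\widetilde\Sigma$ is then preserved by an element $g\neq1$. Let $e$ be an edge of $S$ and let $\chi$ be the function associated with a minimal pairing for $U_e$, as in the proof of Lemma~\ref{Lem exchange}. It is constant on $Z$, and both points $g^{\pm\infty}$ lie in the closure of $Z$. So $U_e$ does not separate them. Since $e$ is arbitrary, $g$ has no axis in $S$ and the action is not free. This proves~$(3)$.
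\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theo surface}]
We identify an arc system with its dual splitting, as Proposition~\ref{Prop retraction}~$(2)$ allows. Let $K(\Sigma)$ be the subgraph of $K(F)$ spanned by the filling systems. By Proposition~\ref{Prop retraction}, the map $\alpha$ is a retraction of $K(F)$ onto $K(\Sigma)$ which sends adjacent vertices to equal or adjacent vertices. In particular, $K(\Sigma)$ is connected. The action of $\Mod(\Sigma)$ on $K(\Sigma)$ is proper. It is cocompact, because there are finitely many arc systems up to homeomorphism. Assertion~$(1)$ follows from the \v{S}varc--Milnor lemma.

For Assertion~$(2)$, choose one arc of $\alpha(S)$ for each splitting $S$ with one orbit of edges. This map is the identity on the arc graph. If $S$ and $S'$ are collapses of $S''$, both chosen arcs belong to $\alpha(S'')$, so they are equal or disjoint.
\end{proof}

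\section{The sporadic case}\label{Section sporadic}

In this section, we establish~\eqref{Eq goal} for sporadic families which are not exceptional. We begin with two lemmas, one for each kind of JSJ tree. The first one is a form of bounded cancellation.

\begin{lem}\label{Lem cancellation}
Let $A$ be a free group with a finite basis. Let $J$ be a minimal simplicial $A$-tree with trivial or cyclic edge stabilizers, and let $x$ be a vertex of $J$. There is $D\geq0$ such that, whenever the concatenation $uv$ is a reduced word,
$$d(x,uvx)\geq d(x,ux)+d(x,vx)-2D.$$
\end{lem}

\begin{proof}
Let $T$ be the Cayley tree of $A$. Let $f\colon T\to J$ be the equivariant map which sends $1$ to $x$ and is linear on edges. Let $e$ be an edge of $J$, with stabilizer $A_e$ and midpoint $y$. The set $f^{-1}(y)$ is a finite union of $A_e$-orbits. As $A_e$ is trivial or cyclic, it acts cocompactly on the convex hull of $f^{-1}(y)$. Hence $f$ maps this hull into a ball around $y$. There are finitely many orbits of edges, so the radius of this ball is bounded by a constant $D-1$ independent of $e$.

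Suppose that $ux\notin[x,uvx]$. Let $y$ be the midpoint of the first edge of the shortest path from $[x,uvx]$ to $ux$. Both segments $[1,u]$ and $[u,uv]$ of $T$ meet $f^{-1}(y)$, so $u$ lies in the convex hull of this set. Thus $ux$ is within distance $D$ of $[x,uvx]$ in all cases, which gives the inequality.
\end{proof}

Let $A=\pi_1\Sigma$ for a surface $\Sigma$, and view $\partial A$ as a subset of the circle, as in Section~\ref{Section surface}. A pair of distinct points of $\partial A$ is \emph{self-linked} if it is linked with one of its $A$-translates. This is an open condition. An element $g\in A$ is \emph{simple} if $g=1$ or if $\{g^{-\infty},g^{+\infty}\}$ is not self-linked. Equivalently, $g$ is a power of an element whose conjugacy class is represented by an embedded closed curve.

\begin{lem}\label{Lem nonsimple}
If $\Sigma$ is not a one-holed torus, some primitive element of $A$ is not simple.
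\end{lem}

\begin{proof}
Suppose first that $A$ has a basis $(a_1,a_2,a_3,\ldots)$ with at least three elements. The element $g=a_1^2$ acts on the hyperbolic plane as an orientation preserving hyperbolic isometry, and does not fix $\xi=a_2^{+\infty}$. So $\xi,g\xi,g^2\xi,g^3\xi$ occur in this order on the circle, and $\{\xi,g^2\xi\}$ is self-linked. The elements $a_1^4a_2^na_3a_2^{-n}$ are primitive, and their pairs of fixed points converge to $\{\xi,g^2\xi\}$. They are not simple for large $n$.

If $A$ has rank $2$, then $\Sigma$ is a pair of pants, a two-holed projective plane or a one-holed Klein bottle. In each case, the boundary components are nonzero in $H_1(\Sigma,\ZZ)=\ZZ^2$. For $g\in A$, let $\beta(g)$ be the maximum of $|\det([g],[z])|$ over the boundary components $z$. The function $\beta$ is invariant under $\Mod(\Sigma)$. There are finitely many embedded closed curves up to homeomorphism, so $\beta$ is bounded on simple primitive elements. It is unbounded on primitive elements, since these represent all the primitive vectors of $\ZZ^2$.
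\end{proof}

\begin{prop}\label{Prop inner}
Let $A$ be a nonabelian free group of finite rank, one-ended relative to a family $\HH$ and not of commutator type. Let $E$ be the preimage of $\Mc(\HH)$ in $\Aut(A)$. One can choose two elements $a,b$ of a basis of $A$ and an integer $m$ so that the words $w_n$ of Section~\ref{Section short} satisfy $K_n\lesssim|\ad_{w_n}|_E$.
\end{prop}

\begin{proof}
The group $E$ is finitely generated by Theorem~\ref{Theo finite}. We may replace it by any finite index subgroup containing $\Inn(A)$. Let $J$ and $M$ be given by Theorem~\ref{Theo JSJ}.

\medskip
\noindent{\bf Case 1.} Suppose that $J$ is not a point or that $\Mc(\HH)$ is finite.

\medskip
If $\Mc(\HH)$ is finite, we replace $E$ by $\Inn(A)$ and $J$ by a Cayley tree of $A$. In both situations, we may thus assume that $E$ acts by isometries on a minimal $A$-tree $J$ which is not a point and has trivial or cyclic edge stabilizers. For a vertex $x$ of $J$, we then have $d(x,wx)\lesssim|\ad_w|_E$.

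Let $(a_i)$ be a basis of $A$. If all the elements $a_i$ and $a_ia_j$ with $i\neq j$ were elliptic, then $A$ would fix a point of $J$, by Serre's lemma~\cite[I.6.5]{Serre}. So some primitive element $a$ is hyperbolic. Extend it to a basis $(a,b,\ldots)$, let $D$ be given by Lemma~\ref{Lem cancellation} for this basis, and take $m\geq4D+1$. The reduced word $w_n$ is a concatenation of $2K_n$ words, of which $K_n$ are equal to $a^m$. Since $d(x,a^mx)\geq m$, repeated use of Lemma~\ref{Lem cancellation} gives
$$d(x,w_nx)\geq mK_n-4DK_n\geq K_n.$$

\medskip
\noindent{\bf Case 2.} Suppose that $J$ is a point and that $\Mc(\HH)$ is infinite.

\medskip
Then $A=\pi_1\Sigma$ and $M\subseteq\Mod(\Sigma)$. The surface $\Sigma$ is not a one-holed torus, as $A$ is not of commutator type. Let $z$ generate a boundary subgroup. We may assume that $M$ fixes the conjugacy class of $z$ and that $E$ is the preimage of $M$. Note that $E$ preserves the set of simple elements.

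By Lemma~\ref{Lem nonsimple}, there is a basis $(a,b,\ldots)$ of $A$ such that $a$ is not simple. We claim that, for $m$ large enough, the word $a^m$ cannot be read along the axis of a nontrivial simple element in the Cayley tree, in either direction. Otherwise, after conjugating, we would find for every $j$ a simple element whose axis contains $[a^{-j},a^j]$. The pairs of fixed points of these elements would converge to the self-linked pair $\{a^{-\infty},a^{+\infty}\}$, which is impossible. Fix such an $m$.

We now use a counting quasimorphism, following an idea of Calegari~\cite{Calegari}. For $g\neq1$, let $h(g)$ be the number of occurrences of $a^m$ minus the number of occurrences of $a^{-m}$ along the oriented axis of $g$, both counted modulo $\langle g\rangle$, and let $h(1)=0$. This is the homogenization of a quasimorphism of Brooks~\cite{Brooks}. So there is $\Delta$ such that $|h(gg')-h(g)-h(g')|\leq\Delta$ for all $g,g'\in A$. By the claim, $h$ vanishes on simple elements. Since $w_n$ is a positive word, $h(w_n)\geq K_n$.

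The group $A$ has a basis of simple elements, obtained by viewing $\Sigma$ as a disc with bands. We generate $E$ by the corresponding inner automorphisms, together with lifts of finitely many generators of $M$, chosen to fix $z$. Suppose that $\ad_w$ has length $L$ in these generators. Moving the inner automorphisms to the left, we get
$$\ad_w=\ad_{y_1\cdots y_L}\circ\Psi,$$
where each $y_i$ is simple and $\Psi(z)=z$. The automorphism $\Psi$ is inner, and $z$ generates its own centralizer. Hence $w=y_1\cdots y_Lz^j$ for some $j\in\ZZ$. As $z^j$ is simple, we obtain $h(w)\leq\Delta L$. Therefore $K_n\leq\Delta\,|\ad_{w_n}|_E$.
\end{proof}

\begin{prop}\label{Prop sporadic}
Let $N\geq3$. If $\HH$ is sporadic and not exceptional, then~\eqref{Eq goal} holds for a suitable choice of the data, in which $B$ is one of the factors $A_i$.
\end{prop}

\begin{proof}
After renumbering the factors in~\eqref{Eq Grushko}, the group $B=A_1$ is nonabelian and not of commutator type. We have $F_N=B\ast C$, where $C=A_2$ if $k=2$, and $C=F_r=\langle t\rangle$ if $k=1$. Let $X$ be the Bass--Serre tree of the corresponding free product or HNN extension. Its vertex stabilizers are the conjugates of the groups $A_i$. By Lemma~\ref{Lem unique}, the preimage of $\Mc(\HH)$ in $\Aut(F_N)$ acts on $X$, an automorphism $\Phi$ sending the vertex with stabilizer $P$ to the vertex with stabilizer $\Phi(P)$.

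Let $e$ be the oriented edge from the vertex fixed by $B$ to the vertex fixed by $A_2$ (resp.\ by $tBt^{-1}$). Let $G$ be the subgroup of index at most $2$ in $\Mc(\HH)$ which preserves the $F_N$-orbit of $e$. As $F_N$ acts freely on this orbit, each $\phi\in G$ has a unique representative $\Phi$ fixing $e$. The formula $\rho(\phi)=\Phi|_B$ defines a homomorphism $\rho\colon G\to\Aut(B)$.

On a member of $\HH_1$, the automorphism $\Phi$ agrees with some $\ad_g$, and $g\in B$ because $B$ is malnormal. So $\rho$ takes its values in the preimage $E$ of $\Mc(\HH_1)\subseteq\Out(B)$. For $w\in B$, the automorphism $\ad_w^{-1}\circ\tau_w$ preserves $B$ and is the identity on $C$, so it fixes $e$. Hence $\tau_w\in G$ and $\rho(\tau_w)=\ad_w^{-1}$. With the choices of Proposition~\ref{Prop inner}, we conclude that $K_n\lesssim|\ad_{w_n}|_E\lesssim|\tau_{w_n}|_G\lesssim|\tau_{w_n}|_{\Mc(\HH)}$.
\end{proof}

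\section{The nonsporadic case}\label{Section nonsporadic}

In the nonsporadic case, we only use the fact that $\Mc(\HH)$ fixes the conjugacy class of each $A_i$. The argument is a version, in terms of projections in trees, of the counting argument by which Handel and Mosher~\cite{HM} prove that stabilizers of free factor systems are distorted. We give it in full, because we need the distorted elements to lie in $\Mc(\HH)$.

\begin{prop}\label{Prop nonsporadic}
If $\HH$ is nonsporadic, then~\eqref{Eq goal} holds for a suitable choice of the data, in which $B$ contains $A_1$.
\end{prop}

\begin{proof}
Let $a$ be an element of a basis of $A_1$. If $r\geq1$, let $b$ be an element of a basis of $F_r$ and let $B=A_1\ast\langle b\rangle$. If $r=0$, let $b$ be an element of a basis of $A_2$ and let $B=A_1\ast A_2$. Let $C$ be the subgroup generated by the remaining factors $A_i$ and the remaining elements of the basis of $F_r$. It is nontrivial, as $k+r\geq3$. We have $F_N=B\ast C$, and $\tau_w\in\Mc(\HH)$ for every $w\in B$.

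Let $X$ be the free splitting of $B$ with one orbit of edges whose vertex stabilizers are the conjugates of $A_1$ (resp.\ of $A_1$ and $A_2$). Write $B_v$ for the stabilizer of a vertex $v$. Take $m=1$. The positive word $w_n$ contains the letter $b$ exactly $K_n$ times, each time preceded by $a$. So its translation length in $X$ is at least $K_n$. We will construct a coarsely Lipschitz map $\Mc(\HH)\to X$ which detects this.

Choose a marked graph in which $A_1,\ldots,A_k$ are carried by pairwise disjoint subgraphs, and let $T$ be its universal cover. For a nontrivial finitely generated subgroup $P$, let $T_P$ be its minimal subtree, which is the convex hull of $\partial P$. The minimal subtrees of distinct conjugates of the groups $A_i$ are disjoint.

Let $\Phi$ represent an element of $\Mc(\HH)$. The group $B$ acts through $\Phi$ on the tree $Y_\Phi=T_{\Phi(B)}$. The subtrees $Y_\Phi(v)=T_{\Phi(B_v)}$ are pairwise disjoint, since the groups $\Phi(B_v)$ are distinct conjugates of the groups $A_i$. For an edge $e=[v,v']$ of $X$, let $Y_\Phi(e)$ be the convex hull of $Y_\Phi(v)\cup Y_\Phi(v')$.

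\medskip
\noindent{\bf Claim.} The subtrees $Y_\Phi(e)$ cover $Y_\Phi$, and there is a $B$-equivariant $1$-Lipschitz map $q_\Phi\colon Y_\Phi\to X$ which sends each $Y_\Phi(e)$ onto $e$.

\medskip
The graph $B\backslash Y_\Phi$ has no vertex of valence $1$. The subtrees $Y_\Phi(v)$ project to a subgraph carrying $A_1$ (resp.\ to two disjoint subgraphs carrying $A_1$ and $A_2$). Collapse each of these subgraphs to a marked point. If $r\geq1$, the result has rank $1$. It is a circle through the marked point, or a circle joined to the marked point by a segment. If $r=0$, the result has rank $0$ and is a segment joining the two marked points.

Choose an edge $\varepsilon$ of the circle (resp.\ of the segment), and collapse all the edges of $Y_\Phi$ which do not project to $\varepsilon$. We get a free splitting of $B$ with one orbit of edges, whose vertex stabilizers are the groups $B_v$. By Lemma~\ref{Lem unique}, it is $X$. The collapse map $q_\Phi$ sends $Y_\Phi(v)$ to $v$ and segments to segments, so it sends $Y_\Phi(e)$ onto $e$. Finally, in each of the three graphs above, there is an immersed path with marked endpoints which covers the graph and crosses $\varepsilon$ once. Its lifts to $Y_\Phi$ are segments joining $Y_\Phi(v)$ to $Y_\Phi(v')$ with $v$ and $v'$ adjacent. They cover the complement of the subtrees $Y_\Phi(v)$, which proves the claim.

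\medskip
Fix $c\in C-\{1\}$, so that $c^{+\infty}\notin\partial B$. Let $p_\Phi$ be the projection of $\Phi(c)^{+\infty}$ to $Y_\Phi$, and let
$$\pi(\Phi)=q_\Phi(p_\Phi)\in X.$$
By the claim, another choice of $\varepsilon$ moves this point by at most $1$. Replacing $\Phi$ by $\ad_g\circ\Phi$ translates the whole construction by $g$. We may therefore make the choices so that $\pi$ is a function on $\Mc(\HH)$.

Let $\Psi$ represent an element of a finite symmetric generating set of $\Mc(\HH)$. Let $f\colon T\to T$ be a quasi-isometry with $f(gx)=\Psi(g)f(x)$ for all $g$ and $x$. By the Morse lemma, $f$ commutes with taking convex hulls of subsets of $\partial T$, and with projecting to such hulls, up to an error $D$ which depends only on $f$. We take $D$ large enough to serve for all the generators. Choose $e$ with $p_\Phi\in Y_\Phi(e)$. Then $f(p_\Phi)$ is within distance $D$ of both $Y_{\Psi\Phi}(e)$ and $p_{\Psi\Phi}$. By the claim, $\pi(\Phi)$ lies in $e$ and $\pi(\Psi\Phi)$ lies within distance $2D$ of $e$. By induction on word length, every $\phi\in\Mc(\HH)$ satisfies
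\begin{equation}\label{Eq Lipschitz}
d_X(\pi(\id),\pi(\phi))\leq(2D+1)\,|\phi|_{\Mc(\HH)}.
\end{equation}

Now let $\Phi=\tau_w$. It is the identity on $B$, so $Y_\Phi=Y_{\id}$ as $B$-trees. Since $\Phi(c)^{+\infty}=w\,c^{+\infty}$, we have $p_\Phi=w\,p_{\id}$. Hence $\pi(\tau_w)$ is within distance $1$ of $w\,\pi(\id)$. For $w=w_n$, Inequality~\eqref{Eq Lipschitz} gives $K_n-1\leq(2D+1)\,|\tau_{w_n}|_{\Mc(\HH)}$.
\end{proof}

\section{Proof of Theorem~\ref{Theo main}}\label{Section proof}

It remains to bound the distortion from above. Fix a basis $(a_1,\ldots,a_N)$ of $F_N$. For a finite tuple $\CC$ of conjugacy classes, let $\|\CC\|$ be the sum of their cyclically reduced lengths. Whitehead's theorem (see~\cite[Section~I.4]{LS}) provides a finite set $\Omega\subseteq\Out(F_N)$ with the following property: if a tuple does not have minimal length in its $\Out(F_N)$-orbit, then some element of $\Omega$ decreases its length. The next proof is a quantitative form of McCool's proof of finite generation~\cite{McCool}.

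\begin{prop}\label{Prop upper}
For every family $\HH$, the distortion of $\Mc(\HH)$ is at most exponential.
\end{prop}

\begin{proof}
By Theorem~\ref{Theo finite}, the group $\Mc(\HH)$ is the stabilizer of a tuple $\CC$. Choose the basis so that $\CC$ has minimal length in its orbit. Let $\mathcal W$ be the tuple of the classes of the elements $a_i$ and $a_ia_j$ with $i<j$. If finitely many isometries of a tree and their pairwise products have bounded translation lengths, then some point is moved a bounded distance by all of them. The set
$$\Omega_0=\{\psi\in\Out(F_N):\|\psi\mathcal W\|\leq\|\mathcal W\|\}$$
is therefore finite.

Let $\phi\in\Mc(\HH)$ and let $R=\|\phi\mathcal W\|$. Apply Whitehead's theorem to the image under $\phi$ of the tuple made of $\mathcal W$ and $R$ copies of $\CC$. We obtain a sequence $\phi=\phi_0,\ldots,\phi_s$, with $\phi_{i+1}\phi_i^{-1}\in\Omega$, along which the integer
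$$R\,\|\phi_i\CC\|+\|\phi_i\mathcal W\|$$
decreases strictly until it reaches its minimum over $\Out(F_N)$. Its initial value is $R\|\CC\|+R$, and $\|\phi_i\CC\|\geq\|\CC\|$ for all $i$. It follows that $s\leq R$ and that $\|\phi_i\CC\|=\|\CC\|$ for all $i$. Comparing $\phi_s$ with the identity, we also see that $\phi_s\in\Omega_0$.

There are finitely many tuples $\mathcal D$ of length $\|\CC\|$ in the orbit of $\CC$. For each of them, fix $\sigma_{\mathcal D}\in\Out(F_N)$ with $\sigma_{\mathcal D}\CC=\mathcal D$, and take $\sigma_\CC=\id$. The elements $\psi_i=\sigma_{\phi_i\CC}^{-1}\phi_i$ belong to $\Mc(\HH)$, and $\psi_0=\phi$. The elements $\psi_{i+1}\psi_i^{-1}$ and $\psi_s$ lie in a finite subset of $\Mc(\HH)$ which does not depend on $\phi$. Hence $|\phi|_{\Mc(\HH)}\lesssim R$. Each generator of $\Out(F_N)$ multiplies lengths by a bounded factor, so $R$ is at most exponential in $|\phi|_{\Out(F_N)}$.
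\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theo main}]
Suppose first that $F_N$ is one-ended relative to $\HH$. Let $M$ and $\Sigma_1,\ldots,\Sigma_p$ be given by Theorem~\ref{Theo JSJ}. For $\phi\in M$, let $\phi_i\in\Mod(\Sigma_i)$ be its restriction to $\pi_1\Sigma_i$. By Theorem~\ref{Theo surface}~$(1)$ and Lemma~\ref{Lem restriction},
$$|\phi_i|_{\Mod(\Sigma_i)}\lesssim|\phi_i|_{\Out(\pi_1\Sigma_i)}\lesssim|\phi|_{\Out(F_N)}.$$
The homomorphism $M\to\prod_i\Mod(\Sigma_i)$ has finite index image. Its kernel is abelian, hence undistorted in $\Out(F_N)$ by Theorem~\ref{Theo abelian}. Lemma~\ref{Lem extension} shows that $M$ is undistorted, and thus so is $\Mc(\HH)$.

Suppose next that $\HH$ is exceptional. Let $X$ be the free splitting with one orbit of edges whose vertex stabilizers are the conjugates of the groups $A_i$. By Lemma~\ref{Lem unique}, the group $\Mc(\HH)$ is contained in the stabilizer of $X$. By a theorem of Nielsen, every automorphism of $\langle a,b\rangle$ sends $[a,b]$ to a conjugate of $[a,b]^{\pm1}$. As each $A_i$ is cyclic or of commutator type, the conjugacy class of a generator of a member of $\HH$ has a finite orbit under the stabilizer of $X$. So $\Mc(\HH)$ has finite index in this stabilizer, and it is undistorted by Theorem~\ref{Theo HM}.

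In the remaining cases, $\HH$ is nonsporadic, or it is sporadic and not exceptional. Propositions~\ref{Prop sporadic} and~\ref{Prop nonsporadic}, together with Lemma~\ref{Lem short}, show that the distortion is at least exponential. By Proposition~\ref{Prop upper}, it is exactly exponential.
\end{proof}

Corollary~\ref{Coro word} is the case $\HH=\{\langle g\rangle\}$. We end with the version for automorphisms.

\begin{coro}\label{Coro Aut}
Let $N\geq3$, let $H\subseteq F_N$ be a nontrivial finitely generated subgroup and let $G\subseteq\Aut(F_N)$ be its pointwise stabilizer. The group $G$ is undistorted in $\Aut(F_N)$ if $H$ lies in no proper free factor, or if $N=3$ and $H\subseteq\langle[a,b]\rangle$ for some basis $(a,b,c)$. Otherwise its distortion is exactly exponential.
\end{coro}

\begin{proof}
The group $G$ surjects onto $\Mc(\{H\})$. The kernel is isomorphic to the centralizer of $H$, so it is trivial or cyclic. It is undistorted in $\Aut(F_N)$ by Theorem~\ref{Theo abelian}, because $\Aut(F_N)$ embeds in $\Out(F_{N+1})$. The linear and exponential upper bounds thus follow from Theorem~\ref{Theo main} and Lemma~\ref{Lem extension}.

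In the remaining cases, take a decomposition~\eqref{Eq Grushko} with $k=1$ and $H\subseteq A_1$. The automorphisms $\tau_{w_n}$ of Propositions~\ref{Prop sporadic} and~\ref{Prop nonsporadic} are the identity on $A_1$, so they belong to $G$. Their length in $\Aut(F_N)$ is at most linear in $n$, by Lemma~\ref{Lem short}. On the other hand, $2^{n-1}\lesssim|\tau_{w_n}|_{\Mc(\{H\})}\lesssim|\tau_{w_n}|_G$.
\end{proof}

\end{document}
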